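\documentclass[reqno,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\rH}{\mathrm H}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cPP}{\mathcal P\kern-4.5pt\mathcal P}
\newcommand{\tM}{\mathtt M}
\newcommand{\tN}{\mathtt N}
\newcommand{\tP}{\mathtt P}
\newcommand{\fm}{\mathfrak m}
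\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pt}{\boldsymbol\partial_{\mathrm t}}
\newcommand{\mm}[2]{[\kern-2pt[#1,#2]\kern-2pt]}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\claim}[1]{\smallskip\noindent\underline{#1}}

\title{Singular sets of totally convex functions, and the converse of Brenier's theorem for laws of random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinzi and Savar\'e proved that the quadratic Monge problem in $\cP_2(\cP_2(\rH))$, with $\rH$ a separable Hilbert space, can be solved for every target if the source is super-regular. We characterize all the sources for which it can be solved for every target.

When $\rH$ has finite dimension they are exactly the super-regular ones, and each of them is the image under the law map of a regular measure on $L^2(\rQ;\rH)$. The proof identifies the singular sets of Lipschitz totally convex functions. It also shows that a single absolutely continuous target detects whether a measure on $\R^d$ charges a d.c.~hypersurface.

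When $\rH$ has infinite dimension, super-regularity is not necessary. We construct a source with full support for which the Monge problem is always solvable, although almost every sample lives on a closed subspace of infinite codimension. We give a necessary and sufficient condition valid in every dimension, and we prove that in infinite dimension no condition on the individual samples can take the place of their regularity.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

For the quadratic cost in $\R^d$, convex analysis tells exactly which measures can always be transported optimally by a map. Optimal plans live on the subdifferential of a convex function \cite{Bre91}. By a theorem of Zaj\'\i\v cek \cite{Zaj79}, the points where such a function is not differentiable are covered by countably many \emph{d.c.~hypersurfaces}, that is, graphs of differences of convex Lipschitz functions. Call $\mu\in\cP_2(\R^d)$ \emph{regular}, and write $\mu\in\cP_2^r(\R^d)$, if it vanishes on all d.c.~hypersurfaces. Then
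\begin{equation}\label{eq:gigli}
 \mu\in\cP_2^r(\R^d)\quad\Longleftrightarrow\quad
 \begin{gathered}\text{for every $\nu\in\cP_2(\R^d)$ the optimal plan from $\mu$ to $\nu$}\\
 \text{is unique and induced by a map.}\end{gathered}
\end{equation}
The direct implication is the sharp form of Brenier's theorem (see \cite{GM96}), and the converse is due to Gigli \cite{Gig11}.

\subsubsection*{The Monge problem for laws of random measures}

Let $\rH$ be a separable Hilbert space and let $\mathsf w_2$ be the Wasserstein distance on $\cP_2(\rH)$. For $\tM,\tN$ in $\cPP_2(\rH):=\cP_2(\cP_2(\rH))$ we consider
\begin{equation}\label{eq:OT}
 \mathsf W_2^2(\tM,\tN):=\min\Big\{\int\mathsf w_2^2(\mu,\nu)\dd\Pi(\mu,\nu):\Pi\in\Gamma(\tM,\tN)\Big\}.
\end{equation}
We say that $\tM$ is \emph{transport regular} if, for every $\tN\in\cPP_2(\rH)$, problem \eqref{eq:OT} has a minimizer induced by a Borel map of $\cP_2(\rH)$ into itself.

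Pinzi and Savar\'e \cite{PS25} studied \eqref{eq:OT} through the Hilbert space $\cH=L^2(\rQ,\mathbb M;\rH)$, where $(\rQ,\mathbb M)$ is a nonatomic standard probability space, and the law map $\iota:X\mapsto X_\sharp\mathbb M$. A set $B\subset\cP_2(\rH)$ is \emph{exceptional} if $\iota^{-1}(B)$ is covered by countably many d.c.~hypersurfaces of $\cH$. Their main result \cite[Theorem 6.15]{PS25} states that $\tM$ is transport regular if it is \emph{super-regular}, which means that
\begin{enumerate}
 \item[(R1)] $\tM$-a.e.~$\mu$ belongs to $\cP_2^r(\rH)$;
 \item[(R2)] $\tM$ vanishes on all exceptional Borel sets.
\end{enumerate}
They describe these conditions as nearly optimal, but do not prove that either is necessary.

An earlier existence theorem, over Riemannian manifolds, is due to Emami and Pass \cite{EP25}. Independently of \cite{PS25}, Beiglb\"ock, Pammer and Schrott \cite{BPS25} built transport regular laws with full support from Wiener processes, in every dimension and on all iterated Wasserstein spaces. Pinzi \cite{Pin26} extended the existence theorem to powers of strictly convex Banach norms, under a Gaussian version of (R2). All these results give sufficient conditions, and in all of them almost every sample $\mu$ of the source is itself regular for the underlying transport problem.

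\subsubsection*{The converse in finite dimension}

Our first result is the analogue of \eqref{eq:gigli} (Theorem \ref{thm:finite}):
\begin{quote}\em
a law $\tM\in\cPP_2(\R^d)$ is transport regular if and only if it is super-regular.
\end{quote}
Gigli's argument builds a bad target from a hypersurface charged by the source. It does not apply directly to either condition. If (R1) fails, the hypersurface depends on the sample, so uncountably many of them have to be handled by one potential. If (R2) fails, the convex function attached to a hypersurface of $\cH$ is not law invariant, so it is not a potential for \eqref{eq:OT}. We prove the following three facts.
\begin{enumerate}
 \item One target suffices in \eqref{eq:gigli}. For any fixed absolutely continuous $\nu\in\cP_2(\R^d)$, the optimal plan from $\mu$ to $\nu$ is induced by a map if and only if $\mu$ is regular (Theorem \ref{thm:one-target}).
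 \item In every dimension, each exceptional set lies in the singular set of a Lipschitz totally convex function (Theorem \ref{thm:exceptional}). Together with the first fact, this gives an exact Zaj\'\i\v cek theorem in $\cP_2(\R^d)$ (Corollary \ref{cor:zajicek}).
 \item In every dimension, (R2) holds if and only if $\tM=\iota_\sharp\fm$ for a regular measure $\fm$ on $\cH$ (Theorem \ref{thm:lift}). Hence the construction of \cite[Lemma 6.11]{PS25} produces all the transport regular laws over $\R^d$.
\end{enumerate}

\subsubsection*{Infinite dimension}

It is natural to expect the same equivalence for every $\rH$, but it is false (Theorem \ref{thm:infinite}):
\begin{quote}\em
if $\dim\rH=\infty$, there is a transport regular law with full support, almost every sample of which is concentrated on a closed subspace of infinite codimension.
\end{quote}
This law is a mixture of laws that satisfy (R2) and are not transport regular. Consequently (R1) cannot be replaced by any other condition on the individual samples.

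The exact replacement of (R1) is a condition (S) on the law as a whole (Definition \ref{def:S}). It asks that splitting every particle $x$ into $x\pm te$ can be reproduced, up to an error $o(t)$, by convex combinations of parametrizations of $\tM$. Condition (S) follows from (R1), and is equivalent to it in finite dimension. For every $\rH$ we obtain (Theorem \ref{thm:general})
\begin{equation}\label{eq:general}
 \tM\text{ is transport regular}\quad\Longleftrightarrow\quad\tM\text{ satisfies (S) and (R2).}
\end{equation}
Condition (S) comes from convex duality, and in infinite dimension we do not have a description of it by hypersurfaces. It involves neither targets nor potentials, and in our example it is checked by a direct computation.

\subsubsection*{Plan of the paper}
Section \ref{sec:prel} fixes the notation and states the results of \cite{PS25} that we use. Section \ref{sec:sing} deals with singular sets, and Section \ref{sec:conditions} with conditions (R2) and (S). The characterization theorems and the infinite dimensional example are in Section \ref{sec:Monge}.

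\section{Notation and preliminary results}\label{sec:prel}

The main symbols are listed below.
\begin{center}\small
\begin{tabular}{ll}
 $\rH$ & a nonzero separable real Hilbert space;\\
 $\cH$, $\iota$ & the space $L^2(\rQ,\mathbb M;\rH)$ and the law map $\cH\to\cP_2(\rH)$;\\
 $\mathsf m_2^2(\mu)$ & the quadratic moment of $\mu$;\\
 $\Gamma(\mu,\nu)$, $\Gamma_o(\mu,\nu)$ & the plans and the optimal plans between $\mu$ and $\nu$;\\
 $[\mu,\nu]$ & $\max\{\int\la x,y\ra\dd\gamma:\gamma\in\Gamma(\mu,\nu)\}$;\\
 $\mm\tM\tN$ & $\max\{\int[\mu,\nu]\dd\Pi:\Pi\in\Gamma(\tM,\tN)\}$, which has the same optimizers as \eqref{eq:OT};\\
 $\hat\phi$ & the lifting $\phi\circ\iota$ of $\phi:\cP_2(\rH)\to\R$;\\
 $\pt\phi$, $\Sing(\phi)$ & the total subdifferential and the singular set, Section \ref{ss:lift};\\
 $|E|$ & the Lebesgue measure of $E\subset\R^d$.
\end{tabular}
\end{center}
A plan is \emph{deterministic} if it is concentrated on the graph of a Borel function of the first variable. A property holds almost everywhere if it holds on a Borel set of full measure. We use without further comment that Souslin sets are universally measurable. By \emph{measurable selection} we mean the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec95}.

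\subsection{D.c.~hypersurfaces and regular measures}\label{ss:dc}

A d.c.~hypersurface of a separable Hilbert space is a set
\[
 S=\{z+(f(z)-g(z))v:z\in v^\perp\},
\]
where $v$ is a unit vector and $f,g:v^\perp\to\R$ are convex and Lipschitz. We attach to it the convex Lipschitz functions
\begin{equation}\label{eq:h}
 h_0(z+sv):=f(z),\qquad h_1(z+sv):=s+g(z),\qquad h_S:=\max(h_0,h_1).
\end{equation}
Then $S=\{h_0=h_1\}$ is closed, and
\begin{equation}\label{eq:kink}
 h_S(x+tv)+h_S(x-tv)-2h_S(x)=t\qquad\text{for all }x\in S,\ t>0.
\end{equation}
A set is \emph{$\sigma$-d.c.} if it is covered by countably many d.c.~hypersurfaces. A measure is \emph{regular} if it vanishes on all d.c.~hypersurfaces. We need three known facts.
\begin{itemize}
 \item The set where a convex Lipschitz function is not Gateaux differentiable is $\sigma$-d.c.~\cite{Zaj79}, \cite[Theorem 4.20]{BL00}.
 \item An optimal plan whose first marginal is regular is deterministic \cite[Theorem 2.5]{PS25}.
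 \item Nondegenerate Gaussian measures are regular \cite[Section 2.2]{PS25}.
\end{itemize}
The class of exceptional sets does not depend on $(\rQ,\mathbb M)$ \cite[Remark 6.8]{PS25}. Under (R2), every universally measurable exceptional set is $\tM$-negligible, by inner regularity.

\subsection{Lagrangian liftings and total subdifferentials}\label{ss:lift}

Every element of $\cP_2(\rH^k)$ is the joint law of $k$ elements of $\cH$. There is a countable set $\mathrm G_0$ of measure preserving isomorphisms of $\rQ$ such that, for all $X,Y\in\cH$,
\begin{equation}\label{eq:orbit}
 \mathsf w_2(\iota(X),\iota(Y))=\inf_{\mathsf g\in\mathrm G_0}\|X\circ\mathsf g-Y\|,\qquad
 [\iota(X),\iota(Y)]=\sup_{\mathsf g\in\mathrm G_0}\la X\circ\mathsf g,Y\ra.
\end{equation}
This is \cite[Lemma 2.7]{PS25}, combined with the separability of the isometries $X\mapsto X\circ\mathsf g$ in the strong operator topology. In particular the $\mathrm G_0$-orbit of $X$ is dense in the closed fibre $\iota^{-1}(\iota(X))$.

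A function $\phi:\cP_2(\rH)\to\R$ is \emph{totally convex} if $\hat\phi$ is convex \cite{CSS}. Its \emph{total subdifferential} $\pt\phi$ is the set of joint laws of the pairs $(X,Y)$ with $Y\in\partial\hat\phi(X)$. We write $\pt\phi[\mu]$ for the elements of $\pt\phi$ with first marginal $\mu$, and we set
\[
 \Sing(\phi):=\{\mu\in\cP_2(\rH):\pt\phi[\mu]\text{ has more than one element}\}.
\]

\begin{proposition}[{\cite[Sections 3 and 4]{PS25}}]\label{prop:facts}
Let $\phi$ be Lipschitz and totally convex.
\begin{enumerate}
 \item The relation $Y\in\partial\hat\phi(X)$ depends only on the joint law of $(X,Y)$. The set $\pt\phi$ is closed and consists of optimal plans, and no $\pt\phi[\mu]$ is empty.
 \item One has $\mu\notin\Sing(\phi)$ if and only if $\hat\phi$ is Gateaux differentiable at every point of $\iota^{-1}(\mu)$. In that case the element of $\pt\phi[\mu]$ is deterministic.
 \item For every $\nu\in\cP_2(\rH)$, the function $\mathsf k_\nu:=[\,\cdot\,,\nu]$ is Lipschitz and totally convex, and $\Gamma_o(\mu,\nu)\subset\pt\mathsf k_\nu[\mu]$.
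\end{enumerate}
\end{proposition}
By the first claim, $\Sing(\phi)$ is a Souslin set. The next lemma is the observation behind \cite[Theorem 6.13]{PS25}.

\begin{lemma}\label{lem:det}
Let $\phi$ be Lipschitz and totally convex. The set of those $\mu\in\Sing(\phi)$ for which all the elements of $\pt\phi[\mu]$ are deterministic is exceptional. It contains $\Sing(\phi)\cap\cP_2^r(\rH)$.
\end{lemma}
\begin{proof}
For such a $\mu$, two elements of $\pt\phi[\mu]$ are induced by distinct maps $f_0,f_1\in L^2(\mu;\rH)$. Every $X\in\iota^{-1}(\mu)$ then has the two subgradients $f_0(X)$ and $f_1(X)$, and Zaj\'\i\v cek's theorem applies to $\hat\phi$. The last assertion holds because $\pt\phi$ consists of optimal plans.
\end{proof}

\subsection{Random couplings and transport regularity}

A \emph{random coupling} of $\tM$ and $\tN$ is a law $\tP\in\cPP_2(\rH\times\rH)$ under which the two marginals of $\gamma$ have laws $\tM$ and $\tN$. It is \emph{optimal} if it maximizes $\iint\la x,y\ra\dd\gamma\dd\tP(\gamma)$. The maximum equals $\mm\tM\tN$, and the minimizers of \eqref{eq:OT} are exactly the laws of the pair of marginals of $\gamma$ under optimal random couplings \cite[Proposition 5.1, Lemma 5.3]{PS25}.

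If $\tN$ has bounded support, every optimal $\tP$ is concentrated on $\pt\phi$ for some Lipschitz totally convex $\phi$ \cite[Theorem 5.5, Corollary 5.6]{PS25}. Optimality is preserved by restriction. Hence, for an arbitrary optimal $\tP$, there are Lipschitz totally convex functions $\phi_n$ such that
\begin{equation}\label{eq:truncation}
 \gamma\in\pt\phi_n\quad\text{for $\tP$-a.e.~}\gamma\in A_n:=\{\gamma:\mathsf m_2(\pi^2_\sharp\gamma)\le n\}.
\end{equation}

The following equivalence is contained in \cite[Theorem 6.4 and the proof of Theorem 6.15]{PS25}. We include a short proof, since everything else rests on it.

\begin{proposition}[Transport regularity and differentiability]\label{prop:TR}
For $\tM\in\cPP_2(\rH)$ the following are equivalent.
\begin{enumerate}
 \item $\tM$ is transport regular.
 \item $\tM(\Sing(\phi))=0$ for every Lipschitz totally convex $\phi$.
 \item For every $\tN$ there is exactly one optimal random coupling, and it solves the \emph{strict Monge problem}: it is the law under $\tM$ of $(\Id,\boldsymbol f(\cdot,\mu))_\sharp\mu$ for a Borel map $\boldsymbol f:\rH\times\cP_2(\rH)\to\rH$.
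\end{enumerate}
\end{proposition}
\begin{proof}
The implication $3\Rightarrow1$ is clear.

\claim{$2\Rightarrow3$.} Let $\tP$ be optimal and let $\tP_\mu$ be its conditional law given the first marginal $\mu$ of $\gamma$. By \eqref{eq:truncation}, for $\tM$-a.e.~$\mu$ the restriction of $\tP_\mu$ to each $A_n$ is concentrated on one deterministic plan. The sets $A_n$ increase to the whole space, so $\tP_\mu$ is a Dirac mass at a deterministic plan. The map $\boldsymbol f$ is then given by \cite[Lemma 6.2]{PS25}. Applying the same argument to the average of two optimal random couplings shows that they coincide.

\claim{$1\Rightarrow2$.} By measurable selection choose $\gamma^0_\mu,\gamma^1_\mu\in\pt\phi[\mu]$, distinct whenever $\mu\in\Sing(\phi)$. Let $\Sigma(x,y):=x+y$ and $\nu^i_\mu:=\Sigma_\sharp\gamma^i_\mu$. Set
\[
 \Pi:=\frac12\int\big(\delta_{(\mu,\nu^0_\mu)}+\delta_{(\mu,\nu^1_\mu)}\big)\dd\tM(\mu).
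\]
Its second marginal $\tN$ belongs to $\cPP_2(\rH)$, because $\phi$ is Lipschitz.

The map $\Sigma_\sharp$ is injective on $\pt\phi$. Indeed, by gluing, two elements with the same image are the laws of pairs $(X,Y)$, $(X',Y')$ with $X+Y=X'+Y'$. Monotonicity of $\partial\hat\phi$ gives $0\le\la Y-Y',X-X'\ra=-\|X-X'\|^2$, so the pairs coincide.

Let $\psi:=\phi+\frac12\mathsf m_2^2$ and $\psi^\star(\nu):=\sup_\mu([\mu,\nu]-\psi(\mu))$. Both functions have at most quadratic growth. By \eqref{eq:orbit}, $\psi^\star\circ\iota$ is the Legendre transform of $\hat\psi$, and $\partial\hat\psi=\Id+\partial\hat\phi$. Therefore
\[
 C:=\{(\mu,\nu):\psi(\mu)+\psi^\star(\nu)=[\mu,\nu]\}=\{(\pi^1_\sharp\gamma,\Sigma_\sharp\gamma):\gamma\in\pt\phi\}.
\]
Since $\Pi$ is concentrated on $C$, it is optimal, and every optimal coupling of $\tM$ and $\tN$ is concentrated on $C$. By injectivity $C$ is a graph over its second variable, so $\Pi$ is the only optimal coupling. It is therefore induced by a map. Again by injectivity $\nu^0_\mu\ne\nu^1_\mu$ on $\Sing(\phi)$, so this set is $\tM$-negligible.
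\end{proof}

\section{Singular sets of totally convex functions}\label{sec:sing}

By Proposition \ref{prop:TR}, necessary conditions for transport regularity come from totally convex functions with large singular sets. We construct two kinds of such functions.

\subsection{Testing regularity with one target}

For a convex function $k$ on $\R^d$, let $\partial^\circ k(x)$ be the element of minimal norm of $\partial k(x)$.

\begin{lemma}[Expansion of volume]\label{lem:expansion}
Let $\psi,k:\R^d\to\R$ be convex and Lipschitz, and let $t>0$. The map
\[
 F(y):=y+t\nabla\psi(y)+t\,\partial^\circ k(\nabla\psi(y)),
\]
defined at the differentiability points of $\psi$, satisfies $|F^{-1}(A)|\le|A|$ for every Borel set $A\subset\R^d$.
\end{lemma}
\begin{proof}
It is enough to prove that
\begin{equation}\label{eq:expansion}
 \int\zeta(F(y))\dd y\le\int\zeta(y)\dd y\qquad\text{for every nonnegative }\zeta\in C_c(\R^d).
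\end{equation}
Suppose first that $\psi$ and $k$ are smooth. Then $\mathrm DF=I+t(I+\mathrm D^2k)\mathrm D^2\psi$. The product of a positive definite and a positive semidefinite symmetric matrix has nonnegative eigenvalues, so $\det\mathrm DF\ge1$.

Next, let $F(y)=F(y')$, and put $x=\nabla\psi(y)$, $x'=\nabla\psi(y')$. Then
\[
 0=\la y-y',x-x'\ra+t|x-x'|^2+t\la\nabla k(x)-\nabla k(x'),x-x'\ra.
\]
The three terms are nonnegative, so $x=x'$, and then $y=y'$. Thus $F$ is injective, and \eqref{eq:expansion} follows by a change of variables.

By Fatou's lemma, \eqref{eq:expansion} is stable under a.e.~convergence of $F$. Mollifying $\psi$, we obtain it for arbitrary $\psi$ and smooth $k$. Finally, the Moreau--Yosida regularization $k_\tau$ of an arbitrary $k$ has a $\tau^{-1}$-Lipschitz gradient, which converges to $\partial^\circ k$ at \emph{every} point as $\tau\downarrow0$. The mollifications of $k_\tau$ at scale $\tau^2$ are smooth, convex and Lipschitz, and their gradients have the same limit. A second passage to the limit ends the proof.
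\end{proof}

The next proof fits two disjoint large sets into a small neighbourhood of a compact set. This device is borrowed from the proof of existence of optimal maps by Cavalletti and Huesmann \cite{CH15}. When the target is allowed to vary, the directions in which optimal plans can split mass have been described by Aussedat \cite{Aus25}.

\begin{theorem}[One target detects regularity]\label{thm:one-target}
Let $\mu,\nu\in\cP_2(\R^d)$, with $\nu$ absolutely continuous. The unique element of $\Gamma_o(\mu,\nu)$ is deterministic if and only if $\mu$ is regular. In particular
\begin{equation}\label{eq:nonregular}
 \cP_2(\R^d)\setminus\cP_2^r(\R^d)\subset\Sing(\mathsf k_\nu).
\end{equation}
\end{theorem}
\begin{proof}
The ``if'' part was recalled in Section \ref{ss:dc}. Suppose that the optimal plan is deterministic and that $\mu(S)>0$ for a d.c.~hypersurface $S$. Let $v,h_0,h_1,h_S$ be as in \eqref{eq:h}.

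Let $T=\nabla\psi$ be the Brenier map from $\nu$ to $\mu$. The optimal plan is a graph in both directions, so $T$ is injective on a set of full $\nu$-measure. Moreover $\nu(T^{-1}(S))>0$. We can thus find a compact set $E$ with $|E|>0$, made of differentiability points in the interior of the domain of $\psi$, such that
\[
 T\text{ is injective on }E,\qquad T(E)\subset S.
\]
The map $T$ is bounded on $E$. Replacing $\psi$ by the supremum of its tangent affine functions at the points of $E$, we may assume that $\psi$ is Lipschitz on $\R^d$. This does not change its gradient on $E$.

For $i=0,1$ and $t>0$ put $p_i:=\partial^\circ h_i$ and
\[
 F_i(y):=y+tT(y)+tp_i(T(y)),\qquad y\in E.
\]
Since $h_0=h_1=h_S$ on $S$, we have
\begin{equation}\label{eq:pi}
 p_i(x)\in\partial h_S(x),\qquad\la p_i(x),v\ra=i\qquad\text{for all }x\in S.
\end{equation}
The Souslin sets $F_0(E)$ and $F_1(E)$ have measure at least $|E|$, by Lemma \ref{lem:expansion}.

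They are also disjoint. Indeed, let $F_0(y)=F_1(y')$ with $y,y'\in E$, and put $x=T(y)$, $x'=T(y')$. Then
\[
 0=\la y-y',x-x'\ra+t|x-x'|^2+t\la p_0(x)-p_1(x'),x-x'\ra.
\]
The three terms are nonnegative, by the monotonicity of $\partial\psi$ and of $\partial h_S$. Hence $x=x'$, and $y=y'$ by the injectivity of $T$. It follows that $p_0(x)=p_1(x)$, which contradicts \eqref{eq:pi}.

Both sets lie within distance $ct$ of $E$, with $c$ independent of $t$. Since $E$ is compact,
\[
 2|E|\le\big|\{y:\dist(y,E)\le ct\}\big|\longrightarrow|E|\qquad\text{as }t\downarrow0,
\]
a contradiction. The inclusion \eqref{eq:nonregular} follows from claims 2 and 3 of Proposition \ref{prop:facts}.
\end{proof}

\subsection{Exceptional sets are singular}

A convex function on $\cH$ becomes law invariant if we maximize it over each fibre of $\iota$. In general this destroys its singularities. We preserve them by adding a linear term that forces the maximizing sequences into a part of the fibre selected by Baire's theorem.

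\begin{theorem}\label{thm:exceptional}
Let $\rH$ have arbitrary dimension. Every exceptional set $B\subset\cP_2(\rH)$ is contained in $\Sing(\phi)$ for some Lipschitz totally convex $\phi$.
\end{theorem}
\begin{proof}
Let $\iota^{-1}(B)\subset\bigcup_kS_k$, where $S_k$ is a d.c.~hypersurface of $\cH$ with unit vector $V_k\in\cH$. Fix a countable dense set $\mathcal D\subset\cH$. For $\alpha=(k,Z,\Lambda)\in\N\times\mathcal D\times\N$ define
\[
 J_\alpha(X):=h_{S_k}(X)+\Lambda\la X,Z\ra,\qquad
 \phi_\alpha(\mu):=\sup_{X\in\iota^{-1}(\mu)}J_\alpha(X).
\]
By \eqref{eq:orbit}, $\hat\phi_\alpha(X)=\sup_{\mathsf g\in\mathrm G_0}J_\alpha(X\circ\mathsf g)$, and $\phi_\alpha$ is Lipschitz and totally convex.

\claim{Claim 1.} \emph{For every $\mu\in B$ there is $\alpha=(k,Z,\Lambda)$ such that $\phi_\alpha(\mu)$ has a maximizing sequence in $S_k$.}

The fibre $\iota^{-1}(\mu)$ is a complete metric space covered by the closed sets $S_k$. By Baire's theorem there are $k$, $X_*\in\iota^{-1}(\mu)$ and $r>0$ such that
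\[
 X\in\iota^{-1}(\mu),\quad\|X-X_*\|<r\qquad\Longrightarrow\qquad X\in S_k.
\]
Let $L$ be the Lipschitz constant of $h_{S_k}$. Choose $Z\in\mathcal D$ with $\|Z-X_*\|\le r/4$, and $\Lambda\ge4(L+1)/r$. Let $X\in\iota^{-1}(\mu)$ with $s:=\|X-X_*\|\ge r$. Since $\|X\|=\|X_*\|$, we have
\[
 \la X-X_*,Z\ra=-\frac{s^2}2+\la X-X_*,Z-X_*\ra\le-\frac{s^2}2+\frac{rs}4\le-\frac{rs}4.
\]
Hence $J_\alpha(X)-J_\alpha(X_*)\le(L-\Lambda r/4)s\le-r$. Every maximizing sequence therefore lies eventually within distance less than $r$ of $X_*$, and so in $S_k$.

\claim{Claim 2.} \emph{For these $\mu$ and $\alpha$ there are $X\in\iota^{-1}(\mu)$ and $V\in\cH$ such that}
\begin{equation}\label{eq:kink2}
 \hat\phi_\alpha(X+tV)+\hat\phi_\alpha(X-tV)-2\hat\phi_\alpha(X)\ge t\qquad\text{for all }t>0.
\end{equation}

Let $X_n\in S_k\cap\iota^{-1}(\mu)$ be a maximizing sequence. Since $\hat\phi_\alpha\ge J_\alpha$, \eqref{eq:kink} gives
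\[
 \hat\phi_\alpha(X_n+tV_k)+\hat\phi_\alpha(X_n-tV_k)\ge2J_\alpha(X_n)+t.
\]
The left-hand side is a continuous function of the joint law of $(X_n,V_k)$. These laws belong to $\Gamma(\mu,\iota(V_k))$, which is compact in $\cP_2(\rH\times\rH)$. Any pair $(X,V)$ whose law is a limit point satisfies \eqref{eq:kink2}.

\smallskip
Finally choose $c_\alpha>0$ with $\sum_\alpha c_\alpha\operatorname{Lip}(\phi_\alpha)<\infty$, and put $\phi:=\sum_\alpha c_\alpha(\phi_\alpha-\phi_\alpha(\delta_0))$. Second differences of convex functions are nonnegative. Hence, by \eqref{eq:kink2}, $\hat\phi$ fails to be Gateaux differentiable at some point of each fibre over $B$. Proposition \ref{prop:facts} gives $B\subset\Sing(\phi)$.
\end{proof}

\begin{corollary}[Zaj\'\i\v cek's theorem in $\cP_2(\R^d)$]\label{cor:zajicek}
A set $B\subset\cP_2(\R^d)$ is contained in the singular set of a Lipschitz totally convex function if and only if $B\cap\cP_2^r(\R^d)$ is exceptional.
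\end{corollary}
\begin{proof}
Necessity is Lemma \ref{lem:det}. For sufficiency, let $\phi$ be given by Theorem \ref{thm:exceptional} for $B\cap\cP_2^r(\R^d)$, and let $\nu$ be the standard Gaussian measure. By \eqref{eq:nonregular} and claim 2 of Proposition \ref{prop:facts},
\[
 B\subset\Sing(\phi)\cup\Sing(\mathsf k_\nu)\subset\Sing(\phi+\mathsf k_\nu).\qedhere
\]
\end{proof}

\section{Regular liftings and mass splitting}\label{sec:conditions}

In this section $\rH$ has arbitrary dimension.

\subsection{Lifting (R2) to a regular measure on \texorpdfstring{$\cH$}{the Lagrangian space}}

For $\tM\in\cPP_2(\rH)$ let $\mathfrak L(\tM):=\{\fm\in\cP_2(\cH):\iota_\sharp\fm=\tM\}$. This is a closed subset of the complete space $\cP_2(\cH)$, and it is convex with respect to mixtures. It is nonempty by measurable selection. The fact that regular measures form a $G_\delta$ set, which we use below, has counterparts in \cite[Proposition 2.6]{PS25} and in \cite{BPS25}. The new point is their density in $\mathfrak L(\tM)$.

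\begin{theorem}[Regular liftings]\label{thm:lift}
A law $\tM$ satisfies {\rm(R2)} if and only if $\mathfrak L(\tM)$ contains a regular measure. In that case the regular measures form a dense $G_\delta$ subset of $\mathfrak L(\tM)$.
\end{theorem}
\begin{proof}
The ``if'' part is immediate from the definitions. Assume (R2).

Let $\mathcal C$ be the set of convex $1$-Lipschitz functions $h:\cH\to\R$ with $h(0)=0$. It is convex, and it is compact and metrizable for pointwise convergence. Fix an orthonormal basis $(V_j)_{j\ge1}$ of $\cH$ and set
\[
 \kappa(h,X):=\lim_{t\downarrow0}\sum_j2^{-j}\,\frac{h(X+tV_j)+h(X-tV_j)-2h(X)}t,\qquad
 I(h,\fm):=\int\kappa(h,X)\dd\fm(X).
\]
The limit is a decreasing limit of uniformly bounded, jointly continuous functions. Hence $I$ is upper semicontinuous on $\mathcal C\times\cP_2(\cH)$, and $I^*(\fm):=\max_{h\in\mathcal C}I(h,\fm)$ is upper semicontinuous too. Moreover $I$ is affine in each variable.

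We have $\kappa(h,X)=0$ exactly when $h$ is Gateaux differentiable at $X$. By \eqref{eq:kink} and Zaj\'\i\v cek's theorem, $\fm$ is regular if and only if $I^*(\fm)=0$. By Baire's theorem it now suffices to show that $\inf_UI^*=0$ for every open Wasserstein ball $U$ of $\mathfrak L(\tM)$.

Such a ball is convex. We apply Fan's minimax theorem \cite{Fan53}, which requires compactness and semicontinuity only in the variable $h$:
\[
 \inf_{\fm\in U}I^*(\fm)=\max_{h\in\mathcal C}\ \inf_{\fm\in U}I(h,\fm).
\]
So we fix $h\in\mathcal C$ and look for $\fm'\in U$ concentrated on the Borel set $D:=\{\kappa(h,\cdot)=0\}$.

Let $B$ be the set of those $\mu$ for which $D\cap\iota^{-1}(\mu)$ is not dense in $\iota^{-1}(\mu)$. It is the union of the sets $\iota(O)\setminus\iota(O\cap D)$, where $O$ runs through a countable base of $\cH$, so it is universally measurable. Let $\mu\in\iota(O)\setminus\iota(O\cap D)$ and $X\in\iota^{-1}(\mu)$. By \eqref{eq:orbit} there is $\mathsf g\in\mathrm G_0$ with $X\circ\mathsf g\in O$, and then $X\circ\mathsf g\notin D$. Thus $\iota^{-1}(B)$ is covered by the sets of nondifferentiability of the countably many convex Lipschitz functions $X\mapsto h(X\circ\mathsf g)$. It follows that $B$ is exceptional, and $\tM(B)=0$.

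Take $\fm\in U$ and $r>0$. By measurable selection there is a Borel map $s:\cH\to\cH$ such that
\[
 s(X)\in D,\qquad\iota(s(X))=\iota(X),\qquad\|s(X)-X\|<r\qquad\text{for $\fm$-a.e.~}X.
\]
For small $r$, the measure $\fm':=s_\sharp\fm$ belongs to $U$ and is concentrated on $D$.
\end{proof}

\subsection{A criterion for the absence of mass splitting}

Let $(\Omega,\mathbb P)$ be a second nonatomic standard probability space, and let $\bH:=L^2(\Omega,\mathbb P;\cH)$. The set of \emph{parametrizations} of $\tM$ and its closed convex hull in $\bH$ are
\[
 \mathscr L(\tM):=\{\xi\in\bH:\iota(\xi)\text{ has law }\tM\},\qquad
 \mathscr K(\tM):=\overline{\operatorname{co}}\,\mathscr L(\tM).
\]
A \emph{splitting pair} for $\tM$ consists of $\xi\in\mathscr L(\tM)$ and a fair sign $\eta:\rQ\to\{-1,1\}$ such that, for $\mathbb P$-a.e.~$\omega$, the maps $\xi(\omega)$ and $\eta$ are independent under $\mathbb M$. Such pairs exist because $\rQ$ is isomorphic to $\rQ\times\{-1,1\}$. If $\xi(\omega)$ has law $\mu$, then $\xi(\omega)+t\eta e$ has law
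\[
 \mu^{te}:=\mu*\tfrac12(\delta_{te}+\delta_{-te}).
\]

\begin{definition}[Condition (S)]\label{def:S}
A law $\tM$ satisfies {\rm(S)} if, for some splitting pair $(\xi,\eta)$,
\begin{equation}\label{eq:S}
 \lim_{t\downarrow0}\frac1t\dist_{\bH}\big(\xi+t\eta e,\mathscr K(\tM)\big)=0\qquad\text{for every }e\in\rH.
\end{equation}
\end{definition}
Equivalently, each $\eta e$ belongs to the tangent cone
\begin{equation}\label{eq:cone}
 \mathscr T:=\overline{\bigcup_{s>0}s\,(\mathscr K(\tM)-\xi)}.
\end{equation}
This is a closed convex cone. It is the polar of the normal cone to $\mathscr K(\tM)$ at $\xi$.

The following formula is a form of the transfer principle of \cite{BPS25}.

\begin{lemma}\label{lem:support}
If $\upsilon\in\mathscr L(\tN)$, then $\sup\{\la\xi,\upsilon\ra_{\bH}:\xi\in\mathscr L(\tM)\}=\mm\tM\tN$.
\end{lemma}
\begin{proof}
The inequality $\le$ is clear. Both sides are continuous in $\upsilon$, so we may assume that $\upsilon$ takes finitely many values. Since $\mathbb P$ is nonatomic on each level set of $\upsilon$, there is a random measure $\mu(\omega)$ such that the law of $(\mu,\iota(\upsilon))$ is an optimal coupling of $\tM$ and $\tN$. Choose a measurable lifting $\xi_0(\omega)\in\iota^{-1}(\mu(\omega))$. Given $\varepsilon>0$, let $\xi(\omega):=\xi_0(\omega)\circ\mathsf g$, where $\mathsf g$ is the first element of $\mathrm G_0$ with
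\[
 \la\xi_0(\omega)\circ\mathsf g,\upsilon(\omega)\ra\ge[\mu(\omega),\iota(\upsilon(\omega))]-\varepsilon.
\]
It exists by \eqref{eq:orbit}. Then $\xi\in\mathscr L(\tM)$ and $\la\xi,\upsilon\ra_{\bH}\ge\mm\tM\tN-\varepsilon$.
\end{proof}

\begin{proposition}[Condition (S) and deterministic plans]\label{prop:S}
The following are equivalent.
\begin{enumerate}
 \item $\tM$ satisfies {\rm(S)}.
 \item For every Lipschitz totally convex $\phi$ and $\tM$-a.e.~$\mu$, all the elements of $\pt\phi[\mu]$ are deterministic.
 \item For every $\tN$, each optimal random coupling of $\tM$ and $\tN$ is concentrated on deterministic plans.
 \item Property \eqref{eq:S} holds for every splitting pair.
\end{enumerate}
In particular {\rm(R1)} implies {\rm(S)}. If $\rH=\R^d$, the two conditions are equivalent.
\end{proposition}
\begin{proof}
\claim{$1\Rightarrow2$.} The function $t\mapsto\phi(\mu^{te})$ is convex and even. Therefore
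\[
 s_e(\mu):=\lim_{t\downarrow0}\frac{\phi(\mu^{te})-\phi(\mu)}t
\]
is a decreasing limit of nonnegative quantities. The functional $\Phi(\xi'):=\E\,\hat\phi(\xi')$ is convex and Lipschitz on $\bH$, and it is constant on $\mathscr L(\tM)$. Hence $\Phi\le\Phi(\xi)$ on $\mathscr K(\tM)$, and \eqref{eq:S} gives
\[
 t\int s_e\dd\tM\le\Phi(\xi+t\eta e)-\Phi(\xi)\le o(t).
\]
So for $\tM$-a.e.~$\mu$ we have $s_e(\mu)=0$ for all $e$ in a fixed orthonormal basis of $\rH$.

Fix such a $\mu$ and $\gamma\in\pt\phi[\mu]$. Take $(X,Y,Y')$ such that $(X,Y)$ has law $\gamma$, and $Y,Y'$ are conditionally independent and identically distributed given $X$. Let $\eta'$ be the sign of $\la Y-Y',e\ra$, with ties broken by an independent fair sign. By symmetry, $\eta'$ is a fair sign independent of $X$. We realize all these variables on $\rQ$. The subgradient inequality in the direction $\eta'e$ gives
\[
 0=s_e(\mu)\ge\int\eta'\la Y,e\ra\dd\mathbb M=\frac12\int|\la Y-Y',e\ra|\dd\mathbb M.
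\]
This holds for every basis vector $e$. Hence $Y=Y'$, which means that $\gamma$ is deterministic.

\claim{$2\Rightarrow3$.} This follows from \eqref{eq:truncation}.

\claim{$3\Rightarrow4$.} Let $(\xi,\eta)$ be a splitting pair and let $\upsilon\in\bH$ be normal to $\mathscr K(\tM)$ at $\xi$. Denote by $\tN$ the law of $\iota(\upsilon)$. Lemma \ref{lem:support} gives $\la\xi,\upsilon\ra_{\bH}=\mm\tM\tN$. Thus the law under $\mathbb P$ of the plan $(\xi(\omega),\upsilon(\omega))_\sharp\mathbb M$ is an optimal random coupling. By property 3, for a.e.~$\omega$ the map $\upsilon(\omega)$ is a function of $\xi(\omega)$, so it is independent of $\eta$. Therefore $\la\upsilon,\eta e\ra_{\bH}=0$. This shows that $\eta e$ lies in the polar of the normal cone, which is $\mathscr T$.

\smallskip
The implication $4\Rightarrow1$ is trivial. Condition (R1) implies property 2, because $\pt\phi$ consists of optimal plans. If $\rH=\R^d$, property 2 for $\phi=\mathsf k_\nu$, with $\nu$ absolutely continuous, implies (R1) by Theorem \ref{thm:one-target}.
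\end{proof}

\section{Characterization of the solvability of the Monge problem}\label{sec:Monge}

\subsection{Necessary and sufficient conditions}

\begin{theorem}[Transport regular laws in arbitrary dimension]\label{thm:general}
Let $\rH$ be a separable Hilbert space. For $\tM\in\cPP_2(\rH)$ the following are equivalent.
\begin{enumerate}
 \item $\tM$ is transport regular.
 \item For every target, the optimal random coupling is unique and solves the strict Monge problem.
 \item $\tM$ satisfies {\rm(S)} and {\rm(R2)}.
 \item $\tM$ satisfies {\rm(S)}, and $\tM=\iota_\sharp\fm$ for some regular $\fm\in\cP_2(\cH)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Properties 1 and 2 are equivalent by Proposition \ref{prop:TR}. Properties 3 and 4 are equivalent by Theorem \ref{thm:lift}.

If $\tM$ is transport regular, it vanishes on $\Sing(\phi)$ for every Lipschitz totally convex $\phi$. Theorem \ref{thm:exceptional} then gives (R2). Moreover, property 2 of Proposition \ref{prop:S} holds by Proposition \ref{prop:facts}, and this gives (S).

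Conversely, assume (S) and (R2), and let $\phi$ be Lipschitz and totally convex. By Proposition \ref{prop:S} there is a Borel set $A$ of full measure over which all the elements of $\pt\phi$ are deterministic. The Souslin set $A\cap\Sing(\phi)$ is exceptional by Lemma \ref{lem:det}, so it is negligible. Proposition \ref{prop:TR} shows that $\tM$ is transport regular.
\end{proof}

\begin{theorem}[Super-regularity is necessary and sufficient over $\R^d$]\label{thm:finite}
For $\tM\in\cPP_2(\R^d)$ the following are equivalent.
\begin{enumerate}
 \item $\tM$ is transport regular.
 \item $\tM$ is super-regular.
 \item $\tM=\iota_\sharp\fm$, where $\fm\in\cP_2(\cH)$ is regular and $\fm$-a.e.~$X$ has a regular law.
\end{enumerate}
\end{theorem}
\begin{proof}
In $\R^d$, conditions (S) and (R1) are equivalent by Proposition \ref{prop:S}. Apply Theorem \ref{thm:general}.
\end{proof}

\begin{remark}[The case $d=1$]
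On the real line (R1) follows from (R2), so transport regular laws are exactly the images under $\iota$ of regular measures on $\cH$. To see this, let $\nu$ be the standard Gaussian measure, with distribution function $G$, and let $X\in\cH$ have a law $\mu$ with an atom. Choose $U:\rQ\to(0,1)$ uniformly distributed on each set $\{X=a\}$ of positive measure. Then
\[
 Y:=G^{-1}\big(\mu((-\infty,X))+U\mu(\{X\})\big)
\]
has law $\nu$ and is optimally coupled with $X$. The same holds with $1-U$ in place of $U$. Hence $\hat{\mathsf k}_\nu$ has two subgradients at $X$, and the measures with atoms form an exceptional set. This strengthens \cite[Corollary 6.20]{PS25}, where the preimage of this set is shown to be Gaussian null.
\end{remark}

\begin{example}[Gaussian-generated laws for $d\ge2$]
Let $\mathfrak g$ be a nondegenerate Gaussian measure on $\cH$. By Theorem \ref{thm:finite}, $\iota_\sharp\mathfrak g$ is transport regular if and only if $\mathfrak g$-a.e.~$X$ has a regular law. For $d\ge2$ this can fail. Take $\rQ=(0,\pi)$ and $X(q)=\sum_{n\ge1}n^{-4}g_n\sin(nq)$, with independent standard Gaussian vectors $g_n\in\R^d$. Almost surely $X$ is a $C^2$ curve whose first component is not constant. An arc of it then lies in a set $\{x_d=F(x_1)\}$ with $F\in C^2_c(\R)$, which is a d.c.~hypersurface. So for some target the Monge problem has no solution.
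\end{example}

\subsection{Transport regular laws with singular samples in infinite dimension}

In the example below each sample lies on a hyperplane, whose normal depends on a sequence of random indices. Changing one index reproduces, on average, a splitting of the particles in a prescribed direction. The error is small because the index ranges over a large set of orthogonal directions.

\begin{theorem}\label{thm:infinite}
Let $\dim\rH=\infty$. There is $\tM\in\cPP_2(\rH)$ with the following properties.
\begin{enumerate}
 \item $\tM$-a.e.~$\mu$ is concentrated on a closed linear subspace of infinite codimension. In particular, $\tM$-a.e.~$\mu$ is not regular.
 \item $\tM$ has full support, and it is a mixture of laws $\tM_{\mathbf n}$ that satisfy {\rm(R2)}.
 \item $\tM$ is transport regular.
 \item None of the laws $\tM_{\mathbf n}$ is transport regular.
\end{enumerate}
\end{theorem}
\begin{proof}
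Let $\rQ$ be the space of sequences $q=(q_0,q_1,\dots)$ of independent fair signs. For a finite set $I\subset\{1,2,\dots\}$ let $W_I(q):=\prod_{n\in I}q_n$ be the corresponding Walsh function. Split $\{1,2,\dots\}$ into consecutive blocks $J_1,J_2,\dots$ with $\#J_k=16^k$, and put
\[
 \sigma_n:=8^{-k}\quad\text{for }n\in J_k,\qquad s_I:=\prod_{n\in I}\sigma_n.
\]
Then
\begin{equation}\label{eq:sums}
 \sum_{n\in J_k}\sigma_n^2=4^{-k},\qquad\sum_Is_I^2=\prod_n(1+\sigma_n^2)\le\mathrm e^{1/3}<2.
\end{equation}
Fix an orthonormal basis $(e_j)_{j\ge1}$ of $\rH$. Relabel the vectors $e_2,e_4,\dots$ as $u_I$, with $I$ running through the finite sets, and let $\rH_0$ be their closed span. Define
\[
 Z(q):=\sum_Is_IW_I(q)\,u_I\in\rH_0.
\]

The space $\Omega$ carries standard Gaussian variables $g_{ij}$, $i,j\ge1$, and indices $n_k$ uniformly distributed in $J_k$, all independent. Fix a sequence $j(k)$ that takes every positive integer value infinitely often. We define random Hilbert--Schmidt operators on $\rH$ by
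\[
 \Theta e_j:=\sum_i2^{-i-j}g_{ij}e_i,\qquad
 Rx:=\sum_k2^{-k}\la x,u_{\{n_k\}}\ra e_{j(k)},\qquad K:=\Theta+R.
\]
Finally we set
\begin{equation}\label{eq:xi}
 \xi:=(\Id+K)Z=(\Id+\Theta)Z+\sum_k16^{-k}q_{n_k}e_{j(k)}\ \in\bH.
\end{equation}
Let $\tM$ be the law of $\iota(\xi)$, and let $\tM_{\mathbf n}$ be its law when $\mathbf n=(n_k)_k$ is fixed.

\claim{Claim 1.} The measure $\iota(\xi)$ is concentrated on $(\Id+K)\rH_0$. Almost surely $K$ is compact, so $\Id+K$ is a Fredholm operator. It therefore maps $\rH_0$ onto a closed subspace of infinite codimension. Such a subspace lies in a hyperplane, which is a d.c.~hypersurface.

\claim{Claim 2.} The map $\xi(\omega)$ does not depend on $q_0$. It thus belongs to $\cH':=L^2(\rQ';\rH)$, where $\rQ'$ is the space of the signs $q_1,q_2,\dots$. For fixed $\mathbf n$, the coordinates of $\xi$ in the orthonormal basis $(W_Ie_i)$ of $\cH'$ are independent Gaussian variables with positive variances. Its law is then a nondegenerate Gaussian measure on $\cH'$, which is regular and has full support. Hence every $\tM_{\mathbf n}$ satisfies (R2) and has full support, and the same holds for $\tM$.

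\claim{Claim 3.} By Theorem \ref{thm:general} it remains to check (S). We use the splitting pair $(\xi,q_0)$ and the cone $\mathscr T$ of \eqref{eq:cone}.

Let $q^{(n)}$ be the sequence obtained from $q$ by replacing $q_n$ with $q_0$, and let
\[
 \bar Z_k(q):=16^{-k}\sum_{n\in J_k}Z(q^{(n)}).
\]
We have $W_I(q^{(n)})=q_0q_nW_I(q)$ if $n\in I$, and $W_I(q^{(n)})=W_I(q)$ otherwise. Thus
\[
 16^k(\bar Z_k-Z)=\sum_Is_IW_I\sum_{n\in I\cap J_k}(q_0q_n-1)\,u_I.
\]
By \eqref{eq:sums},
\[
 \sum_Is_I^2\,\#(I\cap J_k)^2=\sum_{m,n\in J_k}\ \sum_{I\ni m,n}s_I^2\le2\,(4^{-k}+16^{-k})\le4\cdot4^{-k}.
\]
Consequently
\begin{equation}\label{eq:small}
 16^k\,|\bar Z_k(q)-Z(q)|\le4\cdot2^{-k}\qquad\text{for every }q.
\end{equation}

For $0\le a<16^k$, let $\tau_{k,a}:\Omega\to\Omega$ shift the index $n_k$ cyclically by $a$ inside $J_k$ and leave all the other variables unchanged. This map preserves $\mathbb P$. Writing $n$ for the shifted index, define
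\[
 \xi^{k,a}(\omega)(q):=\xi(\tau_{k,a}\omega)(q^{(n)}).
\]
The coordinates of $q^{(n)}$ with positive index are again independent fair signs. Hence $\iota(\xi^{k,a}(\omega))=\iota(\xi(\tau_{k,a}\omega))$, and $\xi^{k,a}\in\mathscr L(\tM)$. By \eqref{eq:xi},
\[
 \xi^{k,a}(q)=(\Id+\Theta)Z(q^{(n)})+16^{-k}q_0e_{j(k)}+\sum_{l\ne k}16^{-l}q_{n_l}e_{j(l)}.
\]
As $a$ varies, $n$ runs once through $J_k$. The average $\bar\xi^k\in\mathscr K(\tM)$ of the $\xi^{k,a}$ over $a$ therefore satisfies
\begin{equation}\label{eq:tangent}
 \mathscr T\ni16^k(\bar\xi^k-\xi)=16^k(\Id+\Theta)(\bar Z_k-Z)+q_0e_{j(k)}-q_{n_k}e_{j(k)}.
\end{equation}
Fix $j$ and let $k\to\infty$ along the indices with $j(k)=j$. The first term on the right tends to $0$ in $\bH$, by \eqref{eq:small} and because $\E\|\Theta\|^2<\infty$. The vectors $q_{n_k}e_j$ are orthonormal in $\bH$, so they tend to $0$ weakly. The closed convex set $\mathscr T$ is weakly closed, and we conclude that $q_0e_j\in\mathscr T$.

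Replacing $q_n$ with $-q_0$ instead of $q_0$ gives $-q_0e_j\in\mathscr T$ in the same way. Since $\mathscr T$ is a closed convex cone, it contains $q_0e$ for every $e\in\rH$. This is (S).

\claim{Claim 4.} Fix $\mathbf n$, and hence $R$. The numbers $\beta_j:=2^{-j}+|Re_j|$ are summable. Let $\nu$ be the centred Gaussian measure on $\rH$ with independent coordinates of variances $\beta_j$. Since $\E|\Theta e_j|^2\le4^{-j}$, almost surely
\begin{equation}\label{eq:CM}
 \sum_j\frac{|Ke_j|^2}{\beta_j}\le2\sum_j2^j|\Theta e_j|^2+2\sum_j|Re_j|<\infty.
\end{equation}
By the Fredholm alternative there are $v\ne0$ and $\lambda\in\R$ with $(\Id+K^*)v=\lambda e_1$. Since $e_1\perp\rH_0$, the measure $\mu=\iota(\xi)$ is concentrated on $v^\perp$. Moreover $|\la v,e_j\ra|\le|v|\,|Ke_j|$ for $j\ge2$. By \eqref{eq:CM}, $v$ belongs to the Cameron--Martin space of $\nu$.

A random vector $Y$ with law $\nu$ can therefore be written as $Y=Y_0+Gv$, where $G$ is a nondegenerate real Gaussian variable independent of $Y_0$ (see \cite{Bog98}). Let $(X,Y)$ be an optimal coupling of $\mu$ and $\nu$, and let $G'$ be a copy of $G$ independent of $(X,Y)$. Then $Y':=Y_0+G'v$ has law $\nu$, and $\la X,Y'\ra=\la X,Y\ra$ because $X\perp v$. So $(X,Y')$ is optimal too, and $Y'$ is not a function of $X$.

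By Proposition \ref{prop:facts}, $\mu\in\Sing(\mathsf k_\nu)$ for $\tM_{\mathbf n}$-a.e.~$\mu$. Proposition \ref{prop:TR} shows that $\tM_{\mathbf n}$ is not transport regular.
\end{proof}

\begin{corollary}[No condition on the samples in infinite dimension]
Let $\rH$ be a separable Hilbert space. The following are equivalent.
\begin{enumerate}
 \item There is a set $\mathcal R\subset\cP_2(\rH)$ such that the transport regular laws are exactly those that satisfy {\rm(R2)} and are concentrated on $\mathcal R$.
 \item $\rH$ has finite dimension.
\end{enumerate}
\end{corollary}
\begin{proof}
In finite dimension take $\mathcal R=\cP_2^r(\rH)$ and apply Theorem \ref{thm:finite}. In infinite dimension, suppose that $\mathcal R$ exists. The law $\tM$ of Theorem \ref{thm:infinite} is then concentrated on a Borel subset of $\mathcal R$, and so is $\tM_{\mathbf n}$ for almost every $\mathbf n$. These laws satisfy (R2) but are not transport regular, a contradiction.
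\end{proof}

\end{document}
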